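# Dimension Bounds for the Frontier of Fractional Brownian Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The outer boundary of a planar Brownian path has Hausdorff dimension 4/3. For fractional Brownian motion of index $H\neq1/2$, which is neither Markov nor conformally invariant, only the trivial bounds $1$ and $\min(2,1/H)$ have been available. It is shown here that both are strict for every $H\in(0,1)$. The dimension tends to one as $H\to0$, so it is not monotone in $H$. In $\mathbb R^d$ with $Hd>1$, the dimensions of all curves contained in the path are bounded away from one. The lower bound for the outer boundary comes from counting the nearly extreme points of short stretches of the path, and uses no hitting times.

## 1. Introduction

### 1.a The setting

A random path in the plane typically crosses itself on all scales, and most of it is hidden by its own loops. Our subject is the part which remains accessible from outside, for self-similar Gaussian paths with stationary increments. We use the following terms.

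i. *Fractional Brownian motion* of index $H\in(0,1)$ is the continuous centered Gaussian process $X:\mathbb R\to\mathbb R^d$ with $X(0)=0$ and independent coordinates satisfying $E(X^i(t)-X^i(s))^2=|t-s|^{2H}$. The case $H=1/2$ is Brownian motion.

ii. The *trail* is $K=X([0,1])$. Its Hausdorff dimension is $\dim K=\min(d,1/H)$ [1].

iii. For $d=2$, the *frontier* is the boundary of the unbounded component of $\mathbb R^2\setminus K$.

iv. A *curve* is a nonconstant continuous map of a compact interval, or its image. The *percolation dimension* of $K$ is the infimum of the dimensions of the curves it contains [2].

Two questions arise.

*Q1. Is the dimension of the frontier strictly between that of a smooth curve and that of the trail?*

*Q2. Is the percolation dimension of the trail greater than one?*

For Brownian motion Q1 has a long history. Mandelbrot [3] conjectured the value 4/3, and Burdzy [4] showed that the frontier has infinite length. Nontrivial upper bounds were given by Burdzy and Lawler [5], and lower bounds by Bishop, Jones, Pemantle and Peres [6] and by Lawler [7]. Lawler, Schramm and Werner [8] proved the conjecture. Q2 has a positive answer for Brownian motion in three dimensions [9, 10], where Shiraishi [11] has recently related the percolation dimension to a graph distance. For planar Brownian motion Q2 is open [12].

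We know of no earlier nontrivial bound on the frontier for any $H\ne1/2$. The Brownian arguments restart the path when it reaches a small box. Fractional Brownian motion has at such a time a conditional drift which depends on its whole past. Moreover, for $H<1/2$ a typical box which is visited at all is visited polynomially many times, and many unrelated stretches of the path could together produce a flat boundary.

### 1.b Main results

The first result answers Q1.

**Theorem 1.1** (Frontier). *Let $d=2$ and $0<H<1$. There are constants $D_->1$ and $D_+<\min(2,1/H)$, depending only on $H$, such that almost surely*
$$D_-\le\dim(\partial U\cap V)\le D_+ \tag{1.1}$$
*for every component $U$ of $\mathbb R^2\setminus K$ and every open set $V$ which meets $\partial U$.*

The second concerns Q2.

**Theorem 1.2** (Curves in the trail). *If $Hd>1$, there is $D=D(H,d)>1$ such that almost surely every curve in $K$ has dimension at least $D$.*

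The path becomes rougher as $H$ decreases, but its boundary eventually does not.

**Theorem 1.3** (Small index). *Let $d=2$ and $\varepsilon>0$. For all sufficiently small $H$, almost surely $\dim\partial K\le1+\varepsilon$.*

**Remarks:** *i.* By Theorem 1.3 and the trivial bound $1/H$, the dimension of the frontier tends to one at both ends of the interval $0<H<1$. It equals 4/3 at the midpoint.

*ii.* For $Hd<1$ the trail has interior points [13], so its percolation dimension is one. Thus Q2 is settled whenever $Hd\neq1$. The critical case, which includes planar Brownian motion, is not settled here.

*iii.* The constants are far from sharp, and we do not determine the exact dimensions.

The lower bound in (1.1) rests on the following observation. If the frontier is nearly straight around $X(t)$, then a short stretch of the path around time $t$ lies essentially on one side of a line. Hence $X(t)$ is nearly an extreme point of that stretch, whatever the rest of the path does. We show that the points which are nearly extreme on most scales form a set of dimension less than one.

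Section 2 is deterministic. It shows that a curve of dimension close to one is straight on most scales around many of its points. Section 3 supplies two Gaussian estimates. The lower bound of Theorem 1.1 is proved in Section 4, Theorem 1.2 in Section 5, and the upper bounds in Section 6. The Appendix states the quoted results (A1)–(A5). Constants $C,c$ depend only on $H$ and $d$ unless stated otherwise.

## 2. Curves of dimension close to one

### 2.a A tree of pieces

We use a variant of the hierarchical subdivision of Aizenman and Burchard [10, Section 5]. In our version a straight piece is refined by one scale and a bent piece by three. This lets straightness be measured with the precision of the very next scale.

Fix $\gamma\ge20$, $\theta\in(0,1)$ and scales $r_j=r_0\gamma^{-j}$. Put
$$g=1+\frac1{4\gamma^2},\qquad D(\gamma,\theta)=1+\frac{\theta\log g}{6\log\gamma}, \tag{2.1}$$
and choose $0<\delta\le\gamma^{-3}$ with $1+\delta\le g^{\theta/6}$.

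**Definition.** A *piece* of a curve $\Gamma$ is its restriction to a subinterval. For each piece $A$, of diameter $\ell$, fix $a,b\in A$ with $|a-b|=\ell$. The piece is *straight* if it lies within distance $\ell/\gamma$ of the segment $[a,b]$, and *bent* otherwise.

Suppose that $A$ joins the center $p$ of a ball of radius $R$ to its boundary, and let $w>0$. Then $A$ crosses each shell
$$k(1+\delta)w\le|y-p|\le k(1+\delta)w+w,\qquad 0\le k<\Big\lfloor\frac{R}{(1+\delta)w}\Big\rfloor. \tag{2.2}$$
Each shell therefore contains a piece of $A$ of diameter exactly $w$. These pieces are at distance at least $\delta w$ from each other and from the complement of the ball.

We build a tree of pieces in which a node of *level* $j$ has diameter in $[r_j,2r_j]$. The root is any piece of diameter $r_{j_0}$, for some $j_0\ge0$. Let $A$ be a node of level $j$ and diameter $\ell$.

If $A$ is straight, apply (2.2) to $B(a,\ell)$ with
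$$m=\Big\lfloor\frac{\ell}{(1+\delta)r_{j+1}}\Big\rfloor,\qquad w=\frac{\ell}{(1+\delta)m}.$$
This gives $m\ge\gamma/2$ children of level $j+1$, whose diameters add up to $\ell/(1+\delta)$.

If $A$ is bent, it contains a point $z$ at distance $h>\ell/\gamma$ from $[a,b]$. Since $\ell$ is the diameter, $z$ projects onto a point of $[a,b]$, say at distance $s$ from $a$. Then
$$|z-a|\ge s+\frac{h^2}{2\ell},\qquad |z-b|\ge\ell-s+\frac{h^2}{2\ell}.$$
Hence the open balls $B(a,s)$, $B(b,\ell-s)$ and $B(z,\ell/(2\gamma^2))$ are disjoint. Apply (2.2) to each, with $w=r_{j+3}$. This gives children of level $j+3$, whose diameters add up to at least
$$\frac{\ell(1+\gamma^{-2}/2)}{1+\delta}-3w\ \ge\ \ell\Big(1+\frac1{2\gamma^2}-\frac5{\gamma^3}\Big)\ \ge\ g\ell. \tag{2.3}$$

The infinite branches define a Cantor subset of $\Gamma$. Let $\mu$ be the probability measure on it which divides the mass of each node equally among its children. Call $j$ a *straight level* of $x$ if $x$ lies in a straight node of level $j$.

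### 2.b Typical points

**Theorem 2.1.** *Suppose that $\dim\Gamma<D(\gamma,\theta)$. Then:*

*i. $\mu$ vanishes on sets of dimension less than $0.99$.*

*ii. For $\mu$-almost every $x$, the straight levels have upper density greater than $1-\theta$.*

*iii. Mark any collection of nodes, and let $p(A)$ be the fraction of the children of $A$ which are marked. For $\mu$-almost every $x$,*
$$\sum_A\big(\mathbf 1\{x\text{ lies in a marked child of }A\}-p(A)\big)=o(n),$$
*where the sum is over the straight nodes of level less than $n$ which contain $x$.*

**Proof:** Let $s_n$ be the number of straight levels of $x$ below $n$. Let $A$ be the last node containing $x$ whose level is at most $n$. Its level is at least $n-2$, so it has at least $(n-s_n)/3-O(1)$ bent ancestors. By the separation of siblings, $A$ contains every point of the Cantor set within distance $\delta r_n/2$ of $x$.

In passing from a node to a child, the ratio of mass to diameter is multiplied by $1+\delta$ if the node is straight, and by at most $1/g$ if it is bent. Thus
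$$\mu\big(B(x,\delta r_n/2)\big)\le\text{Const}\cdot r_n\,(1+\delta)^n\,g^{-(n-s_n)/3}. \tag{2.4}$$
The lower local dimension of $\mu$ is therefore at least $1-\delta>0.99$ everywhere. It is at least $D(\gamma,\theta)$ wherever $\limsup s_n/n\le1-\theta$. The mass distribution principle gives *i* and *ii*. Statement *iii* is the law of large numbers for martingales with bounded increments. ∎

## 3. Two Gaussian estimates

### 3.a Independent local perturbations

For an interval $J$ with left endpoint $t_J$ and a function $\psi$, write
$$\psi_J(t)=|J|^H\psi\big((t-t_J)/|J|\big).$$
The next lemma is a form of Pitt's local nondeterminism [13], for many intervals at once.

**Lemma 3.1.** *Let $\psi:\mathbb R\to\mathbb R^d$ be smooth and supported in $(0,1)$. There is $c_\psi>0$ with the following property. For any finite family of intervals whose interiors are disjoint and do not contain $0$,*
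$$X\overset{\rm law}=Y+c_\psi\sum_J\xi_J\psi_J. \tag{3.1}$$
*Here the $\xi_J$ are independent standard normal variables, and $Y$ is a continuous centered Gaussian process independent of them.*

**Proof:** For a finite combination $F=\sum_k\langle a_k,X(t_k)\rangle$, the spectral representation gives
$$EF^2=c_H\int\Big|\sum_ka_k(e^{it_k\omega}-1)\Big|^2|\omega|^{-1-2H}d\omega.$$
Let $h$ be smooth and compactly supported, with $h(0)=0$. Fourier inversion and the Schwarz inequality yield $(\sum_k\langle a_k,h(t_k)\rangle)^2\le\|h\|^2EF^2$, where
$$\|h\|^2=c_H'\int|\hat h(\omega)|^2|\omega|^{1+2H}d\omega=c_H''\iint\frac{|h(t+s)-2h(t)+h(t-s)|^2}{|s|^{2+2H}}\,dt\,ds.$$

By scaling, $\|\psi_J\|=\|\psi\|$. For $h=\sum b_J\psi_J$, at most three terms contribute to each second difference, so $\|h\|^2\le3\|\psi\|^2\sum b_J^2$. Optimizing over $(b_J)$ gives
$$\sum_J\Big(\sum_k\langle a_k,\psi_J(t_k)\rangle\Big)^2\le3\|\psi\|^2EF^2.$$
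If $3c_\psi^2\|\psi\|^2\le1$, the covariance of $X$ minus that of $c_\psi\sum\xi_J\psi_J$ is therefore positive semidefinite. Take it as the covariance of $Y$. The increments of $Y$ have smaller variance than those of $X$, so $Y$ has a continuous version. ∎

### 3.b Oscillations

Put $\kappa=\min(H,1-H)$ and $\omega_X(J)=|J|^{-H}\operatorname{diam}X(J)$. For a finite family $\mathcal J$ of intervals let
$$Q(\mathcal J)=\sum_{J,J'\in\mathcal J}\Big(\frac{\min(|J|,|J'|)}{\operatorname{diam}(J\cup J')}\Big)^{\kappa}.$$

**Lemma 3.2.** *For $y>0$,*
$$P\Big(\sum_{J\in\mathcal J}\omega_X(J)\ge C|\mathcal J|+y\Big)\le\exp\big(-cy^2/Q(\mathcal J)\big). \tag{3.2}$$
*The same bound holds for the process $Y$ of (3.1).*

**Proof:** The sum has mean $C|\mathcal J|$. It is the supremum of the Gaussian variables $\sum_J|J|^{-H}\langle u_J,X(s_J)-X(s_J')\rangle$ over unit vectors $u_J$ and times $s_J,s_J'\in J$. By (A1), it suffices to bound their variances by $CQ(\mathcal J)$.

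Let $|J'|\le|J|$ and $\Delta=\operatorname{diam}(J\cup J')$. Consider the covariance of an increment within $J$ and an increment within $J'$. If $\Delta\le3|J|$, the modulus of continuity of $|t|^{2H}$ bounds its absolute value by $C\Delta^{H-\kappa}|J'|^{H+\kappa}$. If $\Delta>3|J|$, the second derivative of $|t|^{2H}$ bounds it by $C|J||J'|\Delta^{2H-2}$. Both expressions are at most $C|J|^H|J'|^H(|J'|/\Delta)^\kappa$.

For $Y$ the variances are smaller, and so is the mean, by Jensen's inequality. ∎

From now on $N$ is a large even integer and $L=\log N$. The intervals of *level* $j$ are the $N^j$ closed $N$-adic subintervals of $[0,1]$, and each has $N$ *children*. For every $t$ fix a chain $I_0(t)\supset I_1(t)\supset\cdots$ of such intervals containing $t$. An interval $I$ is *fast* if $\omega_X(I)>L$.

**Lemma 3.3.** *Almost surely, for every $t$, the set of $j$ for which $I_j(t)$ is fast has upper density at most $C/\sqrt L$.*

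**Proof:** A chain $I_0\supset\dots\supset I_n$ has $Q\le Cn$. By (3.2), $\sum_j\omega_X(I_j)\le Cn\sqrt L$ except with probability $N^{-2n}$. There are $N^n$ chains, so the Borel–Cantelli lemma applies. ∎

In Sections 4 and 5 the tree of Section 2 is used with
$$\gamma=N^H,\qquad r_j=L^2N^{-Hj}. \tag{3.3}$$

## 4. The lower bound for the frontier

### 4.a Nearly extreme points

Let $d=2$. We begin with a bound on near ties. Related shift arguments appear in Molchan's work [14] on the maximum of fractional Brownian motion.

**Lemma 4.1.** *Let $S_1,\dots,S_M$, with $M\le N$, be independent Gaussian variables of variance $\sigma^2$ and arbitrary means. The number $Z$ of indices $k$ with $S_k\ge\max_iS_i-\sigma$ satisfies $EZ^2\le Ce^{4\sqrt L}$.*

**Proof:** Write $S_k=ES_k+\sigma\xi_k$ and $R=2\sqrt L$. If $k\neq l$ are both counted by $Z$, then raising $\xi_k$ and $\xi_l$ by one makes $S_k,S_l$ the two largest values. On $\{\xi_k,\xi_l\le R\}$ this shift lowers the Gaussian density by a factor of at most $e^{2R+1}$. Hence
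$$EZ(Z-1)\le\sum_{k\ne l}\Big(e^{2R+1}P(S_k,S_l\text{ are the two largest})+2N^{-2}\Big)\le2e^{2R+1}+2.$$
Finally, $Z^2\le2Z(Z-1)+1$. ∎

**Definition.** Put $\varepsilon=7L^2N^{-H}$. For an $N$-adic interval $I$ let $\mathcal P(I)=\{X(t_J):J\text{ a child of }I\}$. A child $J$ is *exposed* if $\operatorname{diam}\mathcal P(I)\le L|I|^H$ and, for some unit vector $u$,
$$\langle X(t_J),u\rangle\ge\max_{p\in\mathcal P(I)}\langle p,u\rangle-\varepsilon|I|^H. \tag{4.1}$$

Let $\mathcal F_j$ be generated by the values of $X$ at the endpoints of the level $j$ intervals. Whether an interval of level $j$ is exposed is decided by $\mathcal F_j$.

**Lemma 4.2.** *If $N$ is large, then for every interval $I$ of level $j$,*
$$E\big[\text{number of exposed children of }I\mid\mathcal F_j\big]\le N^{4H/5}. \tag{4.2}$$

**Proof:** Rescale so that $|I|=1$. For a fixed unit vector $u$, let $Z_u$ count the children which satisfy (4.1) with $4\varepsilon$ in place of $\varepsilon$. We first show that, uniformly as $N\to\infty$,
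$$E[Z_u^2\mid\mathcal F_j]\le N^{o(1)}. \tag{4.3}$$

Divide $I$ into $M=\lfloor NL^{-3/H}\rfloor$ equal blocks. Each contains $N^{o(1)}$ of the times $t_J$. Set aside the two outer blocks, and divide the others into three classes according to their position modulo 3. Within a class, the blocks enlarged threefold about their centers have disjoint interiors and lie in $I$. Apply Lemma 3.1 to these enlarged blocks, with $\psi=\varphi u$ for a fixed scalar function $\varphi$ equal to one on $[1/3,2/3]$.

The perturbations vanish on the level $j$ grid, so $\mathcal F_j\subset\sigma(Y)$. Given $Y$, the maxima of $\langle X(t_J),u\rangle$ over the blocks of the class are independent Gaussian variables. Their common standard deviation is
$$c_\psi(3/M)^H\ge cL^3N^{-H}\ge4\varepsilon.$$
Lemma 4.1 now bounds the second moment of the number of blocks in the class which contribute to $Z_u$. This proves (4.3).

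To treat all directions, fix a net $\mathcal N$ of at most $CL/\varepsilon$ unit vectors, with mesh $\varepsilon/L$. Suppose that $\operatorname{diam}\mathcal P(I)\le L$. By (A2), the convex hull of $\mathcal P(I)$ is contained in a convex polygon which lies within distance $\varepsilon$ of it and has at most $C(L/\varepsilon)^{1/2}$ sides.

If $J$ satisfies (4.1), then $X(t_J)+3\varepsilon u$ lies outside the polygon. Hence $J$ satisfies (4.1) with tolerance $3\varepsilon$ for the outer normal of some side, and with tolerance $4\varepsilon$ for the nearest vector of $\mathcal N$. By the Schwarz inequality, the number of exposed children is at most
$$C(L/\varepsilon)^{1/4}\Big(\sum_{u\in\mathcal N}Z_u^2\Big)^{1/2}.$$
Since $L/\varepsilon\le N^H$, its conditional mean is at most $N^{3H/4+o(1)}$. ∎

**Lemma 4.3.** *Let $T$ be the set of times $t$ for which $\{j:I_{j+1}(t)\text{ is exposed}\}$ has upper density greater than $1-H/20$. If $N$ is large, then almost surely $\dim X(T)\le0.9$.*

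**Proof:** Fix $S\subset\{0,\dots,n-1\}$. By (4.2) and successive conditioning, the expected number of chains $I_0\supset\dots\supset I_n$ with $I_{j+1}$ exposed for all $j\in S$ is at most $N^{4H|S|/5+n-|S|}$. Summing over the sets with $|S|\ge(1-H/20)n$ gives at most
$$2^nN^{0.85Hn}\le N^{0.87Hn}.$$
Every $t\in T$ lies in the last interval of such a chain for infinitely many $n$. Thus $\dim T\le0.9H$ almost surely. The claim follows because $X$ is Hölder continuous of every order below $H$. ∎

### 4.b Straight pieces of the frontier

**Proof of the lower bound in Theorem 1.1:** Take $\theta=H/40$ and $N$ large, and put $D_-=D(\gamma,\theta)$. Fix a sample for which Lemmas 3.3 and 4.3 hold.

By (A3), a conformal map of the disc onto $U$ extends continuously to the circle. (If $U$ is unbounded, add the point at infinity.) The extension is not constant on any arc. Its restriction to a suitable arc is therefore a curve $\Gamma\subset\partial U\cap V$, and every piece of $\Gamma$ is a uniform limit of curves in $U$. Suppose that $\dim\Gamma<D_-$, and construct the tree and the measure $\mu$.

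Let $A$ be a straight node of level $j$ and diameter $\ell$. Mark those children which are not contained in $\{y:3\ell/L\le|y-a|\le\ell-3\ell/L\}$. They form a fraction of at most $7/L$. We claim:

*If $x=X(t)$ lies in an unmarked child of $A$, and neither $I=I_j(t)$ nor $J=I_{j+1}(t)$ is fast, then $J$ is exposed.*

Choose coordinates with $a=(0,0)$ and $b=(\ell,0)$. Then $A$ lies in the strip $|y_2|\le w$, where $w=\ell/\gamma\le2r_{j+1}$. The first coordinate of $x$ is between $2\ell/L$ and $\ell-2\ell/L$. Since $\operatorname{diam}X(I)\le LN^{-Hj}\le\ell/L$, the set $X(I)$ lies in the slab $\ell/L\le y_1\le\ell-\ell/L$.

A curve in $U$ which is close enough to $A$ crosses this slab from left to right within $|y_2|<2w$. It is disjoint from $X(I)$, so $X(I)$ cannot meet both $\{y_2\ge2w\}$ and $\{y_2\le-2w\}$. Say that $y_2<2w$ on $X(I)$. The second coordinate of $X(t_J)$ is at least $-w-L|J|^H$, and
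$$3w+L|J|^H\le7L^2N^{-H(j+1)}=\varepsilon|I|^H.$$
Thus (4.1) holds with $u=(0,1)$, which proves the claim.

Now let $x=X(t)$ be typical for $\mu$. By Theorem 2.1, its straight levels have upper density greater than $1-\theta$. By part *iii* of that theorem and Lemma 3.3, the straight levels at which the claim does not apply have upper density at most $7/L+2C/\sqrt L<\theta$. Hence $t\in T$. So $\mu$ is carried by a set of dimension at most $0.9$, contrary to part *i*. ∎

## 5. Curves contained in the trail

### 5.a Occupation of tubes on many scales

Assume that $Hd>1$. Then
$$\beta:=\max\{1-(d-1)H,\,0\}<H.$$
A *tube of level $j$* is the closed $4r_{j+1}$-neighborhood of a segment of length at most $3r_j$. For such a tube $T_j$, let $Z_j$ be the number of intervals $J$ of level $j+1$ with $X(t_J)\in T_j$.

**Lemma 5.1.** *Let $N^{Hd-1}\ge2e$ and $q\in\mathbb N$. For any finite set $S$ of levels and any deterministic tubes $(T_j)_{j\in S}$,*
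$$E\prod_{j\in S}Z_j^q\le\Big(C_q\,(L^{2d+1}N^\beta)^q\Big)^{|S|}, \tag{5.1}$$
*where $C_q$ depends only on $q$, $H$ and $d$.*

**Proof:** Expand the product as a sum over $q|S|$ times $t_p$. The time $t_p$ belongs to a tube of level $j_p$, and ranges over the grid of mesh $N^{-j_p-1}$. Order the indices so that $j_p$ is nonincreasing. Let $\Delta_p$ be the distance from $t_p$ to $\{0,t_1,\dots,t_{p-1}\}$, and let $k_p\ge0$ be the least integer with $\Delta_p\le N^{k_p-j_p}$. We first sum with all the $k_p$ fixed. Put
$$\nu_j=1+\sum_{p:\,j_p\ge j}\min\big(1,\,N^{k_p-j_p+j+1}\big).$$
Summing a geometric series for each $p$ shows that
$$\sum_{j\in S}\nu_j\le|S|+\sum_p(k_p+3). \tag{5.2}$$

Consider one index $p$, and write $j=j_p$, $h=N^{-j-1}$ and $i=\lfloor\Delta_p/h\rfloor$. Apply Lemma 3.1 to each coordinate, on the interval $[t_p-\Delta_p,t_p+\Delta_p]$. It shows that $X(t_p)$ has an isotropic Gaussian summand of standard deviation $c\Delta_p^H$, independent of the remainder and of $X(t_1),\dots,X(t_{p-1})$. The tube lies in a box with one side $11r_j$ and the other sides $8r_{j+1}$. Therefore
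$$P\big(X(t_p)\in T_j\mid X(t_1),\dots,X(t_{p-1})\big)\le CL^{2d}\min\big(1,(N/i)^H\big)\min\big(1,i^{-H(d-1)}\big). \tag{5.3}$$

Next we count the possible $t_p$. Adding a point at distance $\Delta$ from a subset of the line enlarges its $h$-neighborhood by length at most $\min(2h,\Delta)$. So the $h$-neighborhood of $\{0,t_1,\dots,t_{p-1}\}$ has length at most $2h\nu_j$, and this set is covered by at most $\nu_j$ intervals of length $4h$. Consequently, for each $i$ there are at most $C\nu_j$ choices of $t_p$.

If $k_p=0$ then $i\le N$, and if $k_p\ge1$ then $i\ge N^{k_p}$. In either case the sum of the right side of (5.3) over $t_p$ is at most
$$C\nu_j\,L^{2d+1}N^\beta\,N^{-(k_p-1)_+(Hd-1)}. \tag{5.4}$$

Apply (5.4) to the indices in turn, starting with the last. By (5.2) and the inequality $\nu^q\le q!\,e^\nu$,
$$\prod_{j\in S}\nu_j^q\le(e\,q!)^{|S|}\prod_pe^{k_p+3}.$$
The sum over the $k_p$ now factorizes. Each factor is
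$$\sum_{k\ge0}e^{k+3}N^{-(k-1)_+(Hd-1)}\le e^3+2e^4,$$
and (5.1) follows. ∎

### 5.b Proof of Theorem 1.2

Choose $q$ with $q(H-\beta)>8dH$, and then take $N$ large. By Lemma 5.1 and Markov's inequality,
$$P\big(Z_j\ge\gamma/12\text{ for all }j\in S\big)\le\gamma^{-8d|S|}. \tag{5.5}$$

Call level $j$ *crowded at $x$* if there is a segment in $\overline B(x,2r_j)$, of length at most $2r_j$, which passes within $3r_{j+1}$ of $X(t_J)$ for at least $\gamma/12$ intervals $J$ of level $j+1$.

Suppose that some $x\in B(0,R)$ has at least $n/2$ crowded levels below $n$. Move $x$ to the lattice of mesh $r_n/\sqrt d$, and the endpoints of its level $j$ segment to the lattice of mesh $r_{j+1}/\sqrt d$. This produces one of at most $C_R\,2^n(C\gamma)^{3dn}$ deterministic families of tubes, and the event in (5.5) occurs for that family. Each such event has probability at most $\gamma^{-4dn}$, so the total is summable in $n$. Hence almost surely, at every $x\in\mathbb R^d$, the crowded levels have upper density at most $1/2$.

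Fix a sample for which this and Lemma 3.3 hold. Put $D=D(\gamma,1/4)$, and suppose that a curve $\Gamma\subset K$ has $\dim\Gamma<D$. In its tree, mark a child of a straight level $j$ node if it meets no set $X(J)$ with $J$ of level $j+1$ and not fast.

If $X(t)$ lies in a marked child, then $I_{j+1}(t)$ is fast. By Theorem 2.1 *iii* and Lemma 3.3, for $\mu$-almost every $x$ the straight levels whose node has $p(A)>1/2$ have upper density at most $2C/\sqrt L<1/8$. The remaining straight levels have upper density greater than $5/8$.

At each of these levels the node has at least $\gamma/4$ unmarked children. Every unmarked child is within $r_{j+1}$ of some point $X(t_J)$. One such point can serve at most three children, since they lie in separated shells of width at least $r_{j+1}$. As the node lies within $2r_{j+1}$ of $[a,b]$, the level is crowded at $x$. This is a contradiction. ∎

## 6. Upper bounds

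Throughout this section $d=2$.

### 6.a Loops on most scales

Call an $N$-adic interval *pierced* if it contains a union $J$ of two adjacent children with the following property. Some open disc centered at $X(t_J)$, of radius at least $|J|^H$, contains the image of the first of the two children and misses the unbounded component of $\mathbb R^2\setminus X(J)$.

**Lemma 6.1.** *If $N$ is large, then almost surely, for all large $n$, every chain $I_0\supset\dots\supset I_n$ has at least $n/2$ pierced intervals of level below $n$.*

**Proof:** Choose a smooth $\psi$, supported in $(1/2,1)$, which runs along each of the four segments $\{\pm4\}\times[-6,6]$ and $[-6,6]\times\{\pm4\}$. Every path within uniform distance one of $\psi$ surrounds $B(0,2)$.

Fix a chain and a set $S\subset\{0,\dots,n-1\}$. For $j\in S$, group the children of $I_j$ into $N/2$ adjacent pairs and discard the pair containing $I_{j+1}$. The remaining pairs form a family $\mathcal J$ of $(N/2-1)|S|$ intervals with disjoint interiors. It satisfies
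$$Q(\mathcal J)\le C|\mathcal J|\Big(\sum_{k=1}^Nk^{-\kappa}+N\sum_{k\ge1}N^{-\kappa k}\Big)\le C|\mathcal J|N^{1-\kappa}.$$
Use the representation (3.1) for this family. By Lemma 3.2 there is $C_0\ge1$ such that, except with probability $\exp(-cN^\kappa|S|)$, at least half of the $J\in\mathcal J$ have $\omega_Y(J)\le C_0$.

Suppose that one of these has $c_\psi\xi_J\ge C_0$, and put $\rho=c_\psi\xi_J|J|^H$. On $J$, the path $(X-X(t_J))/\rho$ is within distance one of $\psi$, after rescaling time. The disc $B(X(t_J),2\rho)$ then shows that the corresponding $I_j$ is pierced.

The $\xi_J$ are independent of each other and of $Y$. So the probability that no $I_j$ with $j\in S$ is pierced is at most $2\exp(-cN^\kappa|S|)$. Sum over the $N^n$ chains and the sets $S$ with $|S|\ge n/2$, and apply the Borel–Cantelli lemma. ∎

**Proof of the upper bound in Theorem 1.1:** Fix a component $U$. For all sufficiently short $J$ we have $\operatorname{diam}X(J)<\operatorname{diam}U$, so $U$ lies in the unbounded component of $\mathbb R^2\setminus X(J)$. Hence from some level $j_1$ on, the disc associated with a pierced interval misses $\partial U$.

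Let $T_U=\{t\in[0,1]:X(t)\in\partial U\}$. Give $[0,1]$ unit mass, and divide the mass of each interval equally among those children which meet $T_U$. A pierced interval of level at least $j_1$ has at most $N-1$ such children. For large $n$, every level $n$ interval meeting $T_U$ therefore has mass at least $N^{-n}(1-1/N)^{j_1-n/2}$. This bounds the number of these intervals, and gives
$$\dim\partial U\le\frac{\dim T_U}H\le\frac1H\Big(1-\frac1{2NL}\Big). \tag{6.1}$$

Next let $x=X(t)\in\partial U$. The levels $j\ge j_1$ at which $I_j(t)$ is pierced and not fast have lower density at least $1/3$. At each of them, $B(x,2LN^{-Hj})$ contains a disc of radius $N^{-H(j+1)}$ which misses $\partial U$. Thus $\partial U$ is mean porous, with parameters depending only on $H$. By (A4), $\dim\partial U\le2-c$. ∎

### 6.b Small index

For small $H$ we show that, on most scales, each point of $\partial K$ lies almost on the rim of a disc contained in $K$. We fix a small $\delta>0$, then a large $N$, and finally a small $H$. In this subsection $C$ and $c$ are absolute constants. Put
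$$\lambda=N^{-H},\qquad v=\sqrt2\,L,\qquad R_j=\frac{v\lambda^j}{1-\lambda},$$
and assume that $N\ge64$ and $N(1-\lambda)\le1$.

We use Takenaka's representation [15]. Let $W$ be an $\mathbb R^2$-valued white noise on $\{(s,\ell):\ell>0\}$ with intensity $\ell^{2H-2}ds\,d\ell$, and let $A_t=\{s\le t\le s+\ell\}$. For $H<1/2$, the process $W(A_t\setminus A_0)-W(A_0\setminus A_t)$ is a constant multiple of fractional Brownian motion, and we take it as $X$. On $[0,1]$ it is the uniform limit of
$$X_j=X_0+\sum_{i<j}\lambda^i\Phi_i,\qquad \lambda^i\Phi_i(t)=W\big(A_t\cap\{N^{-i-1}<\ell\le N^{-i}\}\big).$$
Here $X_0$ is a multiple of Brownian motion plus a random constant.

The processes $\Phi_i(N^{-i}\,\cdot)$ are independent copies of one stationary process, with range of dependence one. Each coordinate has covariance
$$\int_{1/N}^1(\ell-|t|)_+\,\ell^{2H-2}\,d\ell. \tag{6.2}$$
Its variance is at most $L$, and an increment over time $t$ has variance at most $2N|t|$.

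Let $[f]_J$ be the least constant with $|f(t)-f(s)|\le[f]_J\,(|t-s|/|J|)^{1/3}$ on $J$. For $J$ of level $j+1$, the increment bound, Kolmogorov's criterion and (A1) give
$$P\big([\Phi_j]_J>y\big)\le Ce^{-cy^2}. \tag{6.3}$$
For $I$ of level $j$ put $\eta(I)=\lambda^{-j}[X_j]_I$. Each child $J$ of $I$ satisfies
$$\eta(J)\le\tfrac12\eta(I)+2[\Phi_j]_J. \tag{6.4}$$

**Definition.** Fix a finite $\delta$-net $\mathcal N$ of unit vectors. A child $J$ of a level $j$ interval is a *$u$-child* if $|\Phi_j(t_J)-vu|<\delta v$ and $[\Phi_j]_J\le\delta v/4$. Every interval is *0-rich*. An interval is *$(k+1)$-rich* if it has a $k$-rich $u$-child for each $u\in\mathcal N$. It is *rich* if it is $k$-rich for all $k$.

There are finitely many children, so a rich interval has a rich $u$-child for each $u\in\mathcal N$.

**Lemma 6.2.** *Each interval is rich with probability at least $1/2$. If $I$ is rich, has level $j$, and satisfies $\eta(I)\le\delta v$, then*
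$$X(I)\supset B\big(X_j(t_I),(1-3\delta)R_j\big). \tag{6.5}$$

**Proof:** At $H=0$, the covariance (6.2) equals $-\log\max(|t|,1/N)+O(1)$ for $|t|\le1$. By (A5), the maximum of $\langle\Phi_0,u\rangle$ over each of $[0,1/3]$ and $[2/3,1]$ is $(1+o(1))v$ in probability as $N\to\infty$. By (6.3) and a union bound, $\max_J[\Phi_0]_J=o(v)$ and $\max|\Phi_0|\le(1+o(1))v$. At the maximizers, therefore, $|\Phi_0-vu|=o(v)$.

It follows that, except with probability $p<1/(4|\mathcal N|)$, there are two non-adjacent $u$-children for every $u\in\mathcal N$. At fixed $N$ this remains true for small $H$, because the law of the values $\Phi_0(t_J)$ is continuous in $H$ and (6.3) is uniform.

We now argue as for fractal percolation [16]. The $k$-richness of non-adjacent children is determined by disjoint parts of the noise, which are also independent of the parent's layer. So the probability $q_k$ of not being $k$-rich satisfies $q_0=0$ and
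$$q_{k+1}\le p+|\mathcal N|q_k^2.$$
By induction, $q_k\le2p\le1/2$.

To prove (6.5), let $z$ be a point of the disc. We construct nested rich intervals $J_j=I,J_{j+1},\dots$ such that
$$\eta(J_i)\le\delta v,\qquad d_i:=|z-X_i(t_{J_i})|\le(1-3\delta)R_i.$$
Given $J_i$, choose $u\in\mathcal N$ within $\delta$ of the direction of $z-X_i(t_{J_i})$, or arbitrarily if $d_i=0$. Let $J_{i+1}$ be a rich $u$-child. The bound on $\eta$ persists by (6.4). The net, the definition of a $u$-child and the oscillation of $X_i$ each contribute an error of at most $\delta v\lambda^i$. Hence
$$d_{i+1}\le|d_i-v\lambda^i|+3\delta v\lambda^i\le(1-3\delta)R_{i+1}.$$
The last step uses $R_i=R_{i+1}+v\lambda^i$ and $R_{i+1}\ge63v\lambda^i$. Since $d_i\to0$, the common point of the $J_i$ is mapped to $z$. ∎

**Proof of Theorem 1.3:** Almost surely, the following hold for all large $n$ and all chains $I_0\supset\dots\supset I_n$.

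(a) All but $\delta n$ of the intervals $I_j$, $j<n$, have a rich child.

(b) $\sum_{j<n}\max_J[\Phi_j]_J\le Cn\sqrt L$, where $J$ ranges over the children of $I_j$.

(c) $\sum_{j<n}\max_{I_{j+1}}|\Phi_j|\le(1+\delta)vn$.

For (a), choose in each $I_j$ at least $N/3$ children which touch neither each other nor $I_{j+1}$. Their richness events are all independent, so a given chain fails with probability at most $2^n2^{-\delta nN/3}$. In (b) and (c) the summands are independent. By (6.3) and (A1),
$$E\exp\big(\sqrt L\max_J[\Phi_j]_J\big)\le N^C,\qquad E\exp\big(\sqrt2\max_{I_{j+1}}|\Phi_j|\big)\le Ne^{C\sqrt L}.$$
In all three cases, therefore, a given chain fails with probability at most $N^{-(1+\delta)n}$. This is summable over chains and over $n$.

Fix $x=X(t)\in\partial K$. Call $j\ge1$ *good* if $I_{j-1}(t)$ has a rich child and all its children satisfy $\eta\le\delta v$. By (a), (b) and (6.4), the good levels have lower density at least $1-2\delta$.

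At a good level, $X_j$ oscillates on $I_{j-1}(t)$ by at most $N\delta v\lambda^j\le\delta R_j$. Lemma 6.2 then gives
$$B\big(X_j(t),(1-4\delta)R_j\big)\subset K. \tag{6.6}$$
Put $\rho_j=|x-X_j(t)|/R_j$. Since $x\in\partial K$, we have $\rho_j\ge1-4\delta$ at every good level. On the other hand,
$$\rho_j\le(1-\lambda)\sum_{k\ge0}\lambda^k\,\frac{|\Phi_{j+k}(t)|}v,$$
so (c) implies $\sum_{j<n}\rho_j\le(1+\delta)n+O(1)$. The good levels with $\rho_j>1+\sqrt\delta$ thus have upper density at most $7\sqrt\delta$.

Apart from a set of levels of upper density $C\sqrt\delta$, the ball $B(x,(2+\sqrt\delta)R_j)$ therefore contains the open disc (6.6), which misses $\partial K$. The porosity of $\partial K$ at $x$ and radius $2^{-k}$ is then at least $\frac12-C\delta^{1/4}$, provided one of these levels satisfies
$$(1-\delta^{1/4})2^{-k}\le(2+\sqrt\delta)R_j\le2^{-k}.$$
For small $H$, this window contains a fraction at least $c\delta^{1/4}$ of the levels in its dyadic range. So the exceptional $k$ have upper density at most $C\delta^{1/4}$. By (A4),
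$$\dim\partial K\le1+C\delta^{1/4}+\frac C{\log(1/\delta)}.$$
As $\delta$ is arbitrary, the theorem follows. ∎

## Appendix: Quoted results

**(A1)** *Gaussian concentration* [17]. Let $F$ be the supremum of a separable, almost surely bounded, centered Gaussian family with variances at most $\sigma^2$. Then $Ee^{s(F-EF)}\le e^{s^2\sigma^2/2}$ for all real $s$. In particular $P(F\ge EF+y)\le e^{-y^2/(2\sigma^2)}$ for $y>0$.

**(A2)** *Polygonal approximation* [18]. Let $0<\varepsilon\le L$. A compact convex planar set of diameter at most $L$ is contained in a convex polygon which lies in its $\varepsilon$-neighborhood and has at most $C\sqrt{L/\varepsilon}$ sides.

**(A3)** *Complementary domains* [19, Chapter VI; 20, Theorem 2.1]. Each complementary component of a nondegenerate locally connected continuum in the sphere is simply connected and has a locally connected boundary. A conformal map of the unit disc onto such a component extends continuously to the closed disc.

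**(A4)** *Mean porosity.* The porosity of $E\subset\mathbb R^2$ at $x$ and radius $r$ is the supremum of the $\alpha$ for which $B(x,r)\setminus E$ contains a disc of radius $\alpha r$. Let $0<\alpha<1/2$ and $p>0$. Suppose that for every $x\in E$, the porosity at radius $2^{-k}$ is at least $\alpha$ for a set of $k$ of lower density at least $p$. Then $\dim E\le2-c(\alpha,p)$ with $c(\alpha,p)>0$ [21, 22]. Also, by [23, 24],
$$\dim E\le2-p+\frac C{\log(1/(1-2\alpha))}.$$

**(A5)** *Logarithmically correlated maxima* [25]. Let $G_N$ be continuous centered Gaussian processes on a fixed compact interval. Suppose that their covariances equal $-\log\max(|t-s|,1/N)+O(1)$ and that $E(G_N(t)-G_N(s))^2\le CN|t-s|$. Then $\max G_N/\log N\to\sqrt2$ in probability.

## References

[1] J.-P. Kahane, *Some Random Series of Functions*, 2nd ed., Cambridge University Press, 1985.

[2] K. Burdzy, "Percolation dimension of fractals," *J. Math. Anal. Appl.* **145**, 282 (1990).

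[3] B. Mandelbrot, *The Fractal Geometry of Nature*, Freeman, 1982.

[4] K. Burdzy, "Geometric properties of 2-dimensional Brownian paths," *Probab. Theory Related Fields* **81**, 485 (1989).

[5] K. Burdzy and G. Lawler, "Nonintersection exponents for Brownian paths II," *Ann. Probab.* **18**, 981 (1990).

[6] C. Bishop, P. Jones, R. Pemantle and Y. Peres, "The dimension of the Brownian frontier is greater than 1," *J. Funct. Anal.* **143**, 309 (1997).

[7] G. Lawler, "The dimension of the frontier of planar Brownian motion," *Electron. Commun. Probab.* **1**, 29 (1996).

[8] G. Lawler, O. Schramm and W. Werner, "The dimension of the planar Brownian frontier is 4/3," *Math. Res. Lett.* **8**, 401 (2001).

[9] G. Lawler, "Hausdorff dimension of cut points for Brownian motion," *Electron. J. Probab.* **1**, no. 2 (1996).

[10] M. Aizenman and A. Burchard, "Hölder regularity and dimension bounds for random curves," *Duke Math. J.* **99**, 419 (1999).

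[11] D. Shiraishi, "Graph distance and percolation dimension of three-dimensional Brownian motion," arXiv:2610.32137 (2026).

[12] P. Mörters and Y. Peres, *Brownian Motion*, Cambridge University Press, 2010, Selected open problems, no. 2.

[13] L. Pitt, "Local times for Gaussian vector fields," *Indiana Univ. Math. J.* **27**, 309 (1978).

[14] G. Molchan, "Maximum of a fractional Brownian motion: probabilities of small values," *Commun. Math. Phys.* **205**, 97 (1999).

[15] S. Takenaka, "Integral-geometric construction of self-similar stable processes," *Nagoya Math. J.* **123**, 1 (1991).

[16] J. Chayes, L. Chayes and R. Durrett, "Connectivity properties of Mandelbrot's percolation process," *Probab. Theory Related Fields* **77**, 307 (1988).

[17] M. Ledoux, *The Concentration of Measure Phenomenon*, American Mathematical Society, 2001.

[18] R. Dudley, "Metric entropy of some classes of sets with differentiable boundaries," *J. Approx. Theory* **10**, 227 (1974).

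[19] G. Whyburn, *Analytic Topology*, American Mathematical Society, 1942.

[20] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[21] P. Koskela and S. Rohde, "Hausdorff dimension and mean porosity," *Math. Ann.* **309**, 593 (1997).

[22] P. Shmerkin, "The dimension of weakly mean porous measures: a probabilistic approach," *Int. Math. Res. Not.* (2012).

[23] D. Beliaev and S. Smirnov, "On dimension of porous measures," *Math. Ann.* **323**, 123 (2002).

[24] D. Beliaev, E. Järvenpää, M. Järvenpää, A. Käenmäki, T. Rajala, S. Smirnov and V. Suomala, "Packing dimension of mean porous measures," *J. London Math. Soc.* **80**, 514 (2009).

[25] J. Acosta, "Tightness of the recentered maximum of log-correlated Gaussian fields," *Electron. J. Probab.* **19**, no. 90 (2014).
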